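\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{\bf Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\,dV}
\newcommand{\hg}{\widehat{g}}
\newcommand{\og}{\mathring{g}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
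\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}

\title[The volume-renormalized mass as a reduced Hamiltonian]
{A short derivation of the volume-renormalized mass as a reduced Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahl, Kr\"oncke and McCormick \cite{DKM2} identified the volume-renormalized mass, up to a power of time, with the reduced Hamiltonian of asymptotically Milne-like spacetimes. We give a short proof that works directly on the noncompact slices.

Testing the linearized Hamiltonian constraint against the lapse gives a formula for the variation of the mass, from which we see that Hamilton's equations are equivalent to the Einstein evolution equations. The critical points, the second variation and the monotonicity of the mass then follow in a few lines each. We also correct a sign in the definition of the mass of an initial data set.
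\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

On an asymptotically Poincar\'e--Einstein (APE) manifold with slow decay, both the ADM flux and the renormalized volume may diverge. Dahl, Kr\"oncke and McCormick \cite{DKM1} found a combination of the two which converges, the volume-renormalized mass $\m(g)$. In \cite{DKM2} they gave it a dynamical meaning. Their spacetimes are modelled on the Milne universe $-dt^2+t^2g_{\rm hyp}$ and have APE slices of constant mean curvature (CMC). Fischer and Moncrief \cite{FM1,FM2} had shown for closed CMC slices that solving the constraints by the conformal method leaves a Hamiltonian system whose Hamiltonian is a rescaled volume. The main result of \cite{DKM2} is that for APE slices the mass takes the place of the volume.

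The derivation in \cite{DKM2} carries out the reduction on compact manifolds with boundary, converts the Gibbons--Hawking--York term into the ADM flux as in \cite{HH}, and passes to the limit along an exhaustion. The other results there have separate proofs. Finiteness uses Michel's formalism \cite{Mic}, the variational results use the first and second variations of the solution of the Lichnerowicz equation, and monotonicity uses a computation of the time derivative of the flux.

The purpose of this article is to replace these arguments with a shorter one. The variation of the mass is the integral of a linear expression $\mu(g')$ in the variation $g'$ of the metric. Let $N$ be the CMC lapse and write
\[
\mu(g')=N\mu(g')-(N-1)\mu(g').
\]
In the first term we insert the linearized Hamiltonian constraint, and the second we integrate by parts. The lapse equation makes the conformal part of $g'$ drop out, so that the variation of the conformal factor need not be known. The coefficients that remain are the right-hand sides of the Einstein evolution equations. No boundary value problem has to be set up, and the only analysis needed is the standard theory of scalar elliptic equations.

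The five results of \cite{DKM2} take the following form. The central one is Theorem~\ref{intro-B}.

\begin{introthm}[Theorem \ref{thm-finite}]\label{intro-A}
An APE initial data set $(g,\pi)$ with integrable Hamiltonian constraint has finite mass
\[
\lim_{R\to\infty}\Big(\m_{\rm ADM}(g,R)+2(n-1)RV(g,R)-2\int_{B_R}\big(\tr_g\overline\pi+n(n-1)\big)\dv_{\og}\Big).
\]
\end{introthm}

\begin{introthm}[Theorem \ref{thm-ham}]\label{intro-B}
For asymptotically Milne-like spacetimes with CMC slices, the Fischer--Moncrief reduction gives the Hamiltonian $\cH_{red}=t^{n-2}\m(g)$. Its Hamilton equations, with the usual term for the shift, are equivalent to the vacuum evolution equations.
\end{introthm}

\begin{introthm}[Theorem \ref{thm-crit}]
A point $(\gamma,p)$ of the reduced phase space is critical for the mass if and only if $\gamma$ is Einstein and $p=0$.
\end{introthm}

\begin{introthm}[Theorems \ref{thm-hess} and \ref{thm-min}]\label{intro-D}
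A critical point whose Einstein operator is strictly positive is a strict local minimum of the mass in the divergence-free gauge.
\end{introthm}

\begin{introthm}[Theorem \ref{thm-mono}]
Along a vacuum evolution in CMC slicing the mass never increases. It stays constant exactly when the spacetime is Milne-like.
\end{introthm}

These statements differ from those of \cite{DKM2} in three places. The last integral in Theorem~\ref{intro-A} is printed there with the opposite sign, and with that sign the statement fails (Remark~\ref{rem-sign}). The integral vanishes for CMC data, so the other results are unaffected. In Theorem~\ref{intro-B} we also verify the equations of motion on the noncompact slices. In Theorem~\ref{intro-D} we prove minimality itself, in addition to the inequality for the second variation that \cite{DKM2} obtains in the same gauge.

Several of the ideas we use are due to others. Pairing the linearized constraints with the lapse in order to vary a mass goes back to Regge and Teitelboim \cite{RT}, and was developed by Bartnik \cite{Bar}. McCormick \cite{McC} applied it to the volume-renormalized mass of metrics of constant scalar curvature, and Proposition~\ref{prop-var} extends his variation formula to data with momentum. Lemma~\ref{lem-basic} is the first variation of the renormalized Einstein--Hilbert action of \cite{DKM1}. The conformal variables are York's \cite{York}, and the rewriting of the kinetic term follows \cite{FM2,DKM2}. That rescaled momenta are subject to friction, which is how we obtain monotonicity, was emphasized by Barbour, Koslowski and Mercati \cite{BKM}. We do not rely on any result of \cite{DKM1,DKM2,McC}.

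Section~\ref{sec-prelim} fixes notation and solves the two scalar equations we need, and Section~\ref{sec-data} proves Theorem~\ref{intro-A}. The variation formula and Theorem~\ref{intro-B} are in Section~\ref{sec-ham}. Sections~\ref{sec-crit} and~\ref{sec-mono} deduce the remaining theorems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{APE metrics and initial data}

Let $M$ be the interior of a compact connected manifold $\overline M$ of dimension $n\geq3$ with nonempty boundary, and let $\rho$ be a boundary defining function. Fix $k\geq2$, $0<\alpha<1$ and $\frac{n-1}2<\delta<n-1$. Fix also a reference metric $\og=\rho^{-2}b$, where $b$ is a $C^{k,\alpha}$ metric on $\overline M$ with $|d\rho|_b=1$ on the boundary. We write $C^{l,\alpha}_\delta=\rho^\delta C^{l,\alpha}$ for the weighted H\"older spaces of tensors and tensor densities, measured with $\og$ as in \cite{Lee}. For a metric $g$ put
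\[
E_g=\ric_g+(n-1)g,\qquad s_g=\tr_gE_g=\scal_g+n(n-1).
\]
We assume that $\og$ is APE, meaning $E_{\og}\in C^{k-2,\alpha}_\delta$, and that $s_{\og}\in L^1$. Let $\cR$ be the convex set of metrics $g$ with $g-\og\in C^{k,\alpha}_\delta$. The map $g\mapsto E_g$ is smooth from $\cR$ to $C^{k-2,\alpha}_\delta$.

Let $B_R=\{\rho>e^{-R}\}$. The area of $\p B_R$ is $O(e^{(n-1)R})$ and $2\delta>n-1$. Hence a term of size $O(\rho^{2\delta})$ is integrable, and its integral over $\p B_R$ tends to zero. This justifies all integrations by parts below.

\begin{defn}
For $g\in\cR$ let
\[
\m_{\rm ADM}(g,R)=\int_{\p B_R}(\dvg_{\og}g-d\tr_{\og}g)(\nu_{\og})\,dS_{\og},\qquad
RV(g,R)=\int_{B_R}(dV_g-dV_{\og}),
\]
and $\m_R(g)=\m_{\rm ADM}(g,R)+2(n-1)RV(g,R)$. The \emph{volume-renormalized mass} is $\m(g)=\lim_{R\to\infty}\m_R(g)$, whenever the limit exists.
\end{defn}

In \cite{DKM2} the reference metric may live on another manifold with the same end. Transferring it to the end of $M$ and extending it inwards changes the mass by an additive constant, so no generality is lost.

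Initial data consist of a metric $g$ and a momentum $\pi=\overline\pi\dv_g$, where $\overline\pi^{ij}=(\tr_gK)g^{ij}-K^{ij}$ and $K$ is the second fundamental form. The data are \emph{APE} if $g\in\cR$ and $\overline\pi+(n-1)g^{-1}\in C^{k-1,\alpha}_\delta$. The vacuum constraints are the vanishing of
\[
\Phi_0=\Big(\scal_g+\tfrac1{n-1}(\tr_g\overline\pi)^2-|\overline\pi|_g^2\Big)dV_g
\quad\text{and}\quad
\Phi_i=2g_{ij}\nabla_l\pi^{jl}.
\]

Our Laplacian is $\Delta=\tr\nabla^2$. The linearization of the scalar curvature \cite[Thm~1.174]{Besse} can be written as
\begin{equation}\label{eq-Ds}
Ds_g(h)=\mu(h)-\langle E_g,h\rangle,\qquad
\mu(h)=\dvg(\dvg h-d\tr h)+(n-1)\tr h.
\end{equation}
In particular $\mu(ug)=(n-1)(n-\Delta)u$ for a function $u$.

\subsection{Two scalar equations}

The next two lemmas are standard, compare \cite{ACF,AILS}. We include proofs for the function spaces used here. For $g\in\cR$ we have
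\[
\Delta\rho^\delta=\big(\delta(\delta+1-n)+o(1)\big)\rho^\delta
\]
at infinity. For small $\varepsilon$, the function $w=\min(\rho,\varepsilon)^\delta$ is therefore weakly superharmonic on $M$, and it is comparable to $\rho^\delta$.

\begin{lem}\label{lem-linear}
If $g\in\cR$ and $1\leq V\in C^{k-2,\alpha}$, then $-\Delta+V\colon C^{k,\alpha}_\delta\to C^{k-2,\alpha}_\delta$ is an isomorphism.
\end{lem}

\begin{proof}
Injectivity is the maximum principle. If $|f|\leq Cw$, then $\pm Cw$ are super- and subsolutions of $(-\Delta+V)u=f$. So there is a solution with $|u|\leq Cw$, and it lies in $C^{k,\alpha}_\delta$ by the Schauder estimates.
\end{proof}

\begin{lem}\label{lem-conf}
Let $\gamma\in\cR$ and $0\leq f\in C^{k-2,\alpha}_\delta$, and suppose that $s_\gamma=0$ or $f=0$. Then exactly one $g\in\cR$ conformal to $\gamma$ satisfies
\begin{equation}\label{eq-lich}
s_g=f\,(dV_\gamma/dV_g)^2,
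\end{equation}
and $g$ depends smoothly on $(\gamma,f)$.
\end{lem}

\begin{proof}
With $g=\varphi^{4/(n-2)}\gamma$ and $q=\frac{2n}{n-2}$, this is the Lichnerowicz equation
\[
\tfrac{4(n-1)}{n-2}\Delta_\gamma\varphi=G(\varphi):=s_\gamma\varphi+n(n-1)(\varphi^{q-1}-\varphi)-f\varphi^{-q-1}.
\]
Put $\varphi_+=1+Cw$. Put $\varphi_-=1$ if $s_\gamma=0$, and $\varphi_-=\max(1-Cw,0)$ otherwise. Since $|s_\gamma|+f=O(w)$, we have $G(\varphi_-)\leq0\leq G(\varphi_+)$ for large $C$. Thus $\varphi_-$ and $\varphi_+$ are a weak subsolution and supersolution, and there is a solution $\varphi$ between them. It is positive, in the second case by the strong maximum principle. Elliptic regularity gives $\varphi-1\in C^{k,\alpha}_\delta$.

For uniqueness, take one solution as the metric $\gamma$, so that $s_\gamma=f\geq0$. Then $G(\varphi)$ has the sign of $\varphi-1$, and the maximum principle gives $\varphi=1$.

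By \eqref{eq-Ds}, the linearization of \eqref{eq-lich} at a solution in the direction $ug$ is $(n-1)(-\Delta+n+s_g)u$. Smooth dependence now follows from Lemma~\ref{lem-linear} and the implicit function theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Mass of an Initial Data Set}\label{sec-data}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following lemma is the only place where we estimate the flux at infinity. A prime denotes the derivative with respect to a parameter $\lambda$.

\begin{lem}\label{lem-basic}
Along a $C^1$ curve $g=g_\lambda$ in $\cR$ we have, locally uniformly in $\lambda$,
\begin{equation}\label{eq-basic}
\m_R(g)'=\int_{B_R}\mu(g')\dv_g+o(1)\qquad\text{as }R\to\infty.
\end{equation}
For $g_0,g_1\in\cR$, with $h=g_1-g_0$ and $g=g_0+\lambda h$, it follows that
\begin{equation}\label{eq-action}
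\lim_{R\to\infty}\Big[\m_R(g)-\int_{B_R}s_g\dv_g\Big]_{\lambda=0}^{\lambda=1}
=\int_0^1\!\!\int_M\big\langle E_g-\tfrac12s_g\,g,h\big\rangle_g\dv_g\,d\lambda .
\end{equation}
\end{lem}

\begin{proof}
The derivative of $\m_{\rm ADM}(g,R)$ is the flux of $\dvg g'-d\tr g'$, computed with $\og$. Computing it with $g$ instead changes the integrand by $O(\rho^{2\delta})$. Since $2\,dV_g'=\tr g'\dv_g$, the divergence theorem gives \eqref{eq-basic}. By \eqref{eq-Ds},
\[
\mu(h)\dv_g=(s_g\dv_g)'+\big\langle E_g-\tfrac12s_g\,g,h\big\rangle\dv_g,
\]
and the last term is $O(\rho^{2\delta})$. Integrating in $\lambda$ gives \eqref{eq-action}.
\end{proof}

\begin{thm}\label{thm-finite}
Let $(g,\pi)$ be APE initial data with $\Phi_0\in L^1$. Then the limit
\[
\m(g,\pi)=\lim_{R\to\infty}\Big(\m_R(g)-2\int_{B_R}\big(\tr_g\overline\pi+n(n-1)\big)\dv_{\og}\Big)
\]
exists and is finite.
\end{thm}

\begin{proof}
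Put $W=\overline\pi+(n-1)g^{-1}$, so that $\tr W=\tr\overline\pi+n(n-1)$. Then
\[
\Phi_0=\Big(s_g-2\tr W+\tfrac1{n-1}(\tr W)^2-|W|^2\Big)dV_g .
\]
Up to terms of size $O(\rho^{2\delta})$ this is $s_g\dv_g-2\tr W\dv_{\og}$, which is therefore integrable. By \eqref{eq-action} with $g_0=\og$, the difference $\m_R(g)-\int_{B_R}s_g\dv_g$ converges. Adding the two gives the claim.
\end{proof}

\begin{rem}\label{rem-sign}
The coefficient $-2$ cannot be replaced by $+2$. Let $\og=g_{\rm hyp}$ and consider the graph $t=1+f$ in the Milne universe, where $f=\varepsilon\rho^{n-1}$ and $\varepsilon>0$ is small. The induced data are APE, smoothly conformally compact, and solve the vacuum constraints. Since $\Delta f=O(\rho^n)$,
\[
\tr K=-n+(n-\Delta)f+O(\rho^{2n-2})=-n+n\varepsilon\rho^{n-1}+O(\rho^n).
\]
So the integral of $\tr W=(n-1)(\tr K+n)$ over $B_R$ tends to infinity. As the expression with $-2$ converges, the one with $+2$ diverges.
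\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Reduction on Noncompact Slices}\label{sec-ham}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The rescaled Einstein equations}

\begin{defn}
Let $I\subset(0,\infty)$ be an interval. A Lorentzian metric
\[
-N^2dt^2+t^2g_{ij}(dx^i+t^{-1}X^idt)(dx^j+t^{-1}X^jdt),\qquad N>0,
\]
on $I\times M$ is \emph{asymptotically Milne-like} if $g-\og$, $\p_tg$, $N-1$ and $X$ are continuous functions of $t$ with values in $C^{k,\alpha}_\delta$. It is \emph{Milne-like} if, after the shift is removed by the flow of $-X/t$, it equals $-dt^2+t^2g$ with $g$ independent of $t$ and $E_g=0$.
\end{defn}

The dependence on $t$ is left implicit in \cite{DKM2}. Locally uniform bounds in $t$ give the continuity above after a slight decrease of $\alpha$ and $\delta$.

The slices have metric $\hg=t^2g$. We use the vacuum equations in ADM form \cite{Gou}, that is, the constraints together with
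\begin{align*}
(\p_t-\cL_{X/t})\hg&=-2N\widehat K,\\
(\p_t-\cL_{X/t})\widehat K^i{}_j&=-\widehat\nabla^i\widehat\nabla_jN+N\big(\widehat{\ric}{}^i{}_j+(\tr\widehat K)\widehat K^i{}_j\big).
\end{align*}
The first equation shows that $\tr\widehat K\to-n/t$ at infinity. On CMC slices we therefore have $\widehat K=-t^{-1}(\id+\Sigma)$ as an endomorphism, with $\Sigma$ trace-free. The momentum is $\widehat\pi=t^{n-3}\pi$, where
\begin{equation}\label{eq-pi}
\pi=\big(\Sigma-(n-1)\id\big)g^{-1}\dv_g .
\end{equation}
We use $g$ to identify symmetric $2$-tensors with self-adjoint endomorphisms. When they are differentiated, $\Sigma$ and the density $\Pi=\Sigma\dv_g$ are always regarded as endomorphisms. Put
\[
\cD=t\p_t-\cL_X,\qquad F=NE_g-\nabla^2N+(N-1)g .
\]
The ADM equations become $\cD g=2N\Sigma+2(N-1)g$ and $\cD\Sigma=-F-(nN-1)\Sigma$. The first gives $\cD(dV_g)=n(N-1)\dv_g$. Hence the vacuum equations are
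\begin{gather}
s_g=|\Sigma|^2,\qquad \dvg\Sigma=0,\label{eq-con}\\
\cD g=2N\Sigma+2(N-1)g,\qquad \cD\Pi+(n-1)\Pi=-F\dv_g .\label{eq-evo}
\end{gather}
Since $\Pi$ is trace-free, they force $\tr F=0$. When $s_g=|\Sigma|^2$, the condition $\tr F=0$ is the lapse equation
\begin{equation}\label{eq-lapse}
L(N-1)=-|\Sigma|^2,\qquad L=-\Delta+n+|\Sigma|^2 .
\end{equation}
By Lemma~\ref{lem-linear} it has a unique solution $N\in1+C^{k,\alpha}_\delta$. This solution satisfies $LN=n$, so it is positive by the maximum principle. From now on $N$ denotes this function, and so $F$ is trace-free.

\subsection{The reduced phase space}

Let $\cP_{CMC}$ be the set of APE solutions of the vacuum constraints with $\tr_g\overline\pi=-n(n-1)$. These are the data \eqref{eq-pi} satisfying \eqref{eq-con}. For metrics $\gamma\in\cR$ and symmetric contravariant tensor densities $p\in C^{k-1,\alpha}_\delta$, define
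\[
\cQ=\{(\gamma,p)\mid s_\gamma=0,\ \tr_\gamma p=0\},\qquad
\cP_{red}=\{(\gamma,p)\in\cQ\mid\dvg_\gamma p=0\}.
\]
Given $(\gamma,p)\in\cQ$, let $g$ solve \eqref{eq-lich} with $f=|p/dV_\gamma|_\gamma^2$, and put
\[
\Pi^i{}_j=p^{il}\gamma_{lj},\qquad \Sigma=\Pi/dV_g .
\]
Then \eqref{eq-lich} says that $s_g=|\Sigma|^2$. Because $\Pi$ is trace-free, $\gamma$ and $g$ are interchangeable in expressions such as
\begin{equation}\label{eq-potential}
p\cdot\gamma'=\tr(\Pi\gamma^{-1}\gamma')=\tr(\Pi g^{-1}g').
\end{equation}
Here the prime may also be a Lie derivative. Taking it along compactly supported vector fields and integrating shows that $\dvg_\gamma p=0$ if and only if $\dvg_g\Sigma=0$. Conversely, for given $(g,\Sigma)$, Lemma~\ref{lem-conf} with $f=0$ produces a unique conformal metric $\gamma$ with $s_\gamma=0$, and then $p=\Pi\gamma^{-1}$. We have proved the following.

\begin{prop}
The map $(\gamma,p)\mapsto(g,\pi)$ is a bijection $\cP_{red}\to\cP_{CMC}$.
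\end{prop}

By Theorem~\ref{thm-finite} the function $\cM(\gamma,p)=\m(g)$ is finite on $\cQ$.

A \emph{path} is a curve $(\gamma,p)$ in $\cQ$ which is $C^1$ in the norm of $C^{k,\alpha}_\delta\times C^{k-2,\alpha}_\delta$. By Lemma~\ref{lem-conf}, the curve $(g,\Pi)$ is then $C^1$ in the same sense. We allow the weaker norm on $p$ so that, by \eqref{eq-evo} and Lemma~\ref{lem-conf}, every asymptotically Milne-like vacuum spacetime with CMC slices gives a path in $\cP_{red}$.

\begin{rem}\label{rem-paths}
Let $(\gamma,p)\in\cQ$ and let $h$ be a smooth symmetric $2$-tensor with compact support. Let $\gamma_\lambda$ be the metric with $s=0$ conformal to $\gamma+\lambda h$, and let $p_\lambda$ be the $\gamma_\lambda$-trace-free part of $p$. This is a path through $(\gamma,p)$ with $\gamma'=h+v\gamma$ for some function $v$.
\end{rem}

\subsection{The variation formula}

\begin{prop}\label{prop-var}
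Along any path, $\cM$ is $C^1$ and
\begin{align}
\cM'&=\int_M\big(2\tr(\Sigma\Sigma')+\langle E_g,g'\rangle\big)\dv_g\label{eq-var0}\\
&=\int_M 2N\tr(\Sigma\,\Pi')+\langle F,g'\rangle\dv_g .\label{eq-var}
\end{align}
\end{prop}

\begin{proof}
Differentiating $s_g=|\Sigma|^2$ and $\Sigma=\Pi/dV_g$, and using \eqref{eq-Ds}, we get
\begin{equation}\label{eq-lin}
\mu(g')=2\tr(\Sigma\Sigma')+\langle E_g,g'\rangle
=\frac{2\tr(\Sigma\,\Pi')}{dV_g}+\langle E_g-|\Sigma|^2g,g'\rangle .
\end{equation}
This is $O(\rho^{2\delta})$, locally uniformly in $\lambda$. So \eqref{eq-basic} gives $\cM'=\int_M\mu(g')\dv_g$, which is \eqref{eq-var0}. Integration by parts and \eqref{eq-lapse} give
\begin{align*}
\int_M(N-1)\mu(g')\dv_g
&=\int_M\big\langle\nabla^2N-(\Delta N)g+(n-1)(N-1)g,g'\big\rangle\dv_g\\
&=\int_M\big\langle\nabla^2N-N|\Sigma|^2g-(N-1)g,g'\big\rangle\dv_g .
\end{align*}
Subtracting this from the integral of $N$ times \eqref{eq-lin} gives \eqref{eq-var}.
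\end{proof}

\subsection{The reduced Hamiltonian}

We show that the reduced Hamiltonian is
\[
\cH_{red}=t^{n-2}\cM=t^{n-2}\m(g),
\]
with conjugate variables $\gamma$ and $t^{n-1}p$. The Fischer--Moncrief procedure reads the Hamiltonian off from the ADM Lagrangian restricted to $\cP_{CMC}$. On $B_R$ this Lagrangian is
\[
\Lambda_R=\int_{B_R}\big(\widehat\pi\cdot\p_t\hg+N\Phi_0+t^{-1}X^i\Phi_i\big)-t^{n-2}\m_{\rm ADM}(g,R)-\mathring\Lambda_R .
\]
The constraints are evaluated at $(\hg,\widehat\pi)$, and the boundary term is the ADM flux of $\hg$ relative to $t^2\og$. The normalization $\mathring\Lambda_R$ is the value of $\int_{B_R}\widehat\pi\cdot\p_t\hg$ for $g=\og$ and $\Sigma=0$.

As in \cite{DKM2}, we do not divide by diffeomorphisms, so the shift remains free. It enters through the usual generator of diffeomorphisms,
\[
\cH_X=\cH_{red}+t^{n-2}\int_Mp\cdot\cL_X\gamma\qquad\text{on }\cQ,
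\]
and $\cH_X=\cH_{red}$ on $\cP_{red}$. A path $t\mapsto(\gamma,p)$ satisfies \emph{Hamilton's equations} if at each time
\begin{equation}\label{eq-hamilton}
\int_Mt^{n-1}p'\cdot\p_t\gamma-\p_t(t^{n-1}p)\cdot\gamma'=\cH_X'
\end{equation}
for the velocity $(\gamma',p')$ of every path in $\cQ$ through the given point. On the right, $t$ and $X$ are held fixed.

\begin{thm}\label{thm-ham}
Let $t\mapsto(\gamma,p)$ be a path in $\cP_{red}$, and let $t\mapsto X\in C^{k,\alpha}_\delta$ be continuous.
\begin{enumerate}
\item[(i)] The reduced Lagrangian is $\int_Mt^{n-1}p\cdot\p_t\gamma-\cH_{red}$. More precisely, this is the limit as $R\to\infty$ of $\Lambda_R$ plus the total time derivative $2(n-1)\p_t\big(t^{n-1}RV(g,R)\big)$.
\item[(ii)] The vacuum evolution equations \eqref{eq-evo} hold if and only if Hamilton's equations \eqref{eq-hamilton} hold.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The constraint terms vanish. By \eqref{eq-pi} and \eqref{eq-potential},
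\begin{align*}
\widehat\pi\cdot\p_t\hg&=t^{n-1}p\cdot\p_t\gamma-2(n-1)t^{-1}\p_t(t^n\dv_g)\\
&=t^{n-1}p\cdot\p_t\gamma-2(n-1)t^{n-2}\dv_g-2(n-1)\p_t(t^{n-1}\dv_g).
\end{align*}
Subtracting the same expression for $\og$ and integrating, we find
\[
\Lambda_R+2(n-1)\p_t\big(t^{n-1}RV(g,R)\big)=\int_{B_R}t^{n-1}p\cdot\p_t\gamma-t^{n-2}\m_R(g).
\]
Now let $R\to\infty$.

(ii) Since $\int_Mp\cdot\cL_X\gamma'=-\int_M\cL_Xp\cdot\gamma'$, equation \eqref{eq-hamilton} is equivalent to
\begin{align*}
\cM'&=\int_Mp'\cdot\cD\gamma-\big(\cD p+(n-1)p\big)\cdot\gamma'\\
&=\int_M\tr(\Pi'g^{-1}\cD g)-\tr\big((\cD\Pi+(n-1)\Pi)g^{-1}g'\big).
\end{align*}
To get the second line, substitute $\Pi=p\gamma$ and replace $\gamma$ by $g$ as in \eqref{eq-potential}. The extra terms $\tr(p\,\gamma'\gamma^{-1}\cD\gamma)$ and $\tr(p\,\cD\gamma\,\gamma^{-1}\gamma')$ cancel, as one sees by transposing. Comparing with \eqref{eq-var}, we see that Hamilton's equations say
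\begin{equation}\label{eq-AB}
\int_M\tr(\Pi'A)-\tr(Bg^{-1}g')=0
\end{equation}
for all variations, where
\[
A=g^{-1}\cD g-2N\Sigma-2(N-1)\id,\qquad B=\cD\Pi+(n-1)\Pi+F\dv_g .
\]
The evolution equations \eqref{eq-evo} are $A=B=0$, so they imply \eqref{eq-AB}.

Conversely, assume \eqref{eq-AB}. As $B$ is trace-free, varying $p$ alone shows that $A=u\id$ for a function $u\in C^{k-1,\alpha}_\delta$. Then $g^{-1}\cD g$ commutes with $\Sigma$, so $\cD\Pi=\cD(\Pi g^{-1})g+\Pi g^{-1}\cD g$ is self-adjoint, and so is $B$. The paths of Remark~\ref{rem-paths} now give $B=0$.

It remains to show $u=0$. Apply $\cD$ to the constraint $s_g=|\Sigma|^2$. This gives \eqref{eq-lin} with $g'$ replaced by $2N\Sigma+(2(N-1)+u)g$ and $\Pi'$ by $-(F+(n-1)\Sigma)\dv_g$. Since $\dvg\Sigma=0$ we have $\mu(N\Sigma)=\langle\nabla^2N,\Sigma\rangle$, and the identity reads
\[
-2\langle F,\Sigma\rangle+(n-1)L\big(2(N-1)+u\big)=-2\langle F,\Sigma\rangle-2(n-1)|\Sigma|^2 .
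\]
By \eqref{eq-lapse} this means $Lu=0$, in the weak sense if $k=2$. Elliptic regularity and Lemma~\ref{lem-linear} give $u=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Critical Points of the Reduced Hamiltonian}\label{sec-crit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{First variation}

A point of $\cP_{red}$ is critical if $\cM'=0$ along every path in $\cP_{red}$ through it. As in \cite{FM2,DKM2}, we first scale the momentum. Along $\lambda\mapsto(\gamma,\lambda p)$ with $\lambda>0$, we have $\Pi'=\Pi/\lambda$, and $g'$ is a multiple of $g$. So \eqref{eq-var} gives
\begin{equation}\label{eq-scale}
\frac{d}{d\lambda}\cM(\gamma,\lambda p)=\frac2\lambda\int_MN|\Sigma|^2\dv_g ,
\end{equation}
which is positive unless $p=0$.

\begin{thm}\label{thm-crit}
The point $(\gamma,p)\in\cP_{red}$ is critical for $\cH_{red}$ if and only if $p=0$ and $\ric_\gamma=-(n-1)\gamma$.
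\end{thm}

\begin{proof}
By \eqref{eq-scale}, a critical point has $p=0$. At a point with $p=0$ we have $g=\gamma$ and $\Sigma=0$, so $\cM'=\int_M\langle E_\gamma,g'\rangle\dv_\gamma$ by \eqref{eq-var0}. This vanishes if $E_\gamma=0$. Conversely, the paths of Remark~\ref{rem-paths} through $(\gamma,0)$ lie in $\cP_{red}$, and $E_\gamma$ is trace-free. At a critical point we therefore get $\int_M\langle E_\gamma,h\rangle\dv_\gamma=0$ for all compactly supported $h$.
\end{proof}

\subsection{Second variation}

Fix a critical point $(\tg,0)$. In this subsection norms and derivatives refer to $\tg$ unless indicated. The Einstein operator is $\Delta_E=\nabla^*\nabla-2\mathring R$, where $\mathring R$ is the action of the curvature on symmetric $2$-tensors, normalized by $\mathring R\tg=\ric_{\tg}$. Let
\[
\lambda_{\min}=\inf_{0\neq h\in C^{k,\alpha}_\delta}\frac{\int_M\langle\Delta_Eh,h\rangle\dv}{\|h\|_{L^2}^2}.
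\]
We use the gauge $\dvg_{\tg}\gamma=0$ of \cite{FM2,DKM2}. If $h\in C^{k,\alpha}_\delta$ is divergence-free, then $DE_{\tg}(h)=\frac12\Delta_Eh-\frac12\nabla^2\tr h$ by \cite[Thm~1.174]{Besse}. Integrating by parts,
\begin{equation}\label{eq-DE}
\int_M\langle DE_{\tg}(h),h\rangle\dv=\frac12\int_M\langle\Delta_Eh,h\rangle\dv .
\end{equation}

\begin{thm}\label{thm-hess}
Consider a path in $\cP_{red}$ which passes through $(\tg,0)$ at $\lambda=0$ with velocity $(h,r\dv)$, where $\dvg h=0$. Then
\[
\cM''(0)=\int_M\Big(\frac12\langle\Delta_Eh,h\rangle+2|r|^2\Big)dV
\geq\frac12\lambda_{\min}\|h\|_{L^2}^2+2\|r\|_{L^2}^2 .
\]
\end{thm}

\begin{proof}
The function $f$ in \eqref{eq-lich} is $O(\lambda^2)$, so $g'(0)=h$. As $\lambda\to0$, both $\Sigma/\lambda$ and $\Sigma'$ tend to $r$, and $E_g/\lambda$ tends to $DE_{\tg}(h)$, all in $C^{0,\alpha}_\delta$. Divide \eqref{eq-var0} by $\lambda$, let $\lambda\to0$, and use \eqref{eq-DE}.
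\end{proof}

The lower bound is in $L^2$, while the phase space carries a H\"older norm, so minimality needs one more argument. For $p=0$, compare the local positive mass theorem of \cite{DKM1}.

\begin{thm}\label{thm-min}
Suppose $\lambda_{\min}>0$. If $(\gamma,p)\in\cP_{red}$ satisfies $\dvg_{\tg}\gamma=0$ and $\|\gamma-\tg\|_{C^2}$ is small enough, then $\cM(\gamma,p)\geq\cM(\tg,0)$, with equality only for $(\gamma,p)=(\tg,0)$.
\end{thm}

\begin{proof}
By \eqref{eq-scale} we have $\cM(\gamma,p)>\cM(\gamma,0)=\m(\gamma)$ unless $p=0$. It remains to compare $\m(\gamma)$ with $\m(\tg)$. Put $h=\gamma-\tg$, $\varepsilon=\|h\|_{C^2}$ and $g=\tg+\lambda h$ for $0\leq\lambda\leq1$. Taylor expansion gives
\[
E_g=\lambda DE_{\tg}(h)+O(e),\qquad s_g=\lambda Ds_{\tg}(h)+O(e),\qquad e=\varepsilon(|h|+|\nabla h|).
\]
Since $s_\gamma=0$, we get $Ds_{\tg}(h)=O(e)$, and hence $s_g=O(e)$ for all $\lambda$. Inserting this into \eqref{eq-action} and using \eqref{eq-DE},
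\[
\m(\gamma)-\m(\tg)=\frac14\int_M\langle\Delta_Eh,h\rangle\dv+O\big(\varepsilon\|h\|_{H^1}^2\big).
\]
As $\lambda_{\min}>0$ and the curvature is bounded, the integral is at least $c\|h\|_{H^1}^2$ for some $c>0$. For small $\varepsilon$ the right-hand side is therefore positive unless $h=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monotonicity under the Einstein Evolution}\label{sec-mono}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The mass fails to be conserved only because the canonical momentum is $t^{n-1}p$ rather than $p$.

\begin{thm}\label{thm-mono}
In an asymptotically Milne-like vacuum spacetime with CMC slices,
\[
\frac{d}{dt}\m(g)=-\frac{2(n-1)}t\int_MN|\Sigma|^2\dv_g\leq0 .
\]
The mass takes the same value at times $t_1<t_2$ if and only if the spacetime is Milne-like on $[t_1,t_2]$.
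\end{thm}

\begin{proof}
Take the solution itself as the variation in \eqref{eq-hamilton}, so that $(\gamma',p')=(\p_t\gamma,\p_tp)$. It stays in $\cP_{red}$, so the right-hand side is $t^{n-2}\frac d{dt}\cM$. On the left the terms containing $\p_tp$ cancel. Since $\int_Mp\cdot\cL_X\gamma=0$, equations \eqref{eq-potential} and \eqref{eq-evo} give
\[
\frac{d}{dt}\cM=-(n-1)\int_Mp\cdot\p_t\gamma=-\frac{n-1}t\int_M\tr(\Pi g^{-1}\cD g)
=-\frac{2(n-1)}t\int_MN|\Sigma|^2\dv_g .
\]
Thus the mass agrees at $t_1$ and $t_2$ exactly when $\Sigma=0$ on $[t_1,t_2]$. In that case $N=1$ by \eqref{eq-lapse}, and \eqref{eq-evo} reduces to $\cD g=0$ and $E_g=0$. This says that the spacetime is Milne-like. Conversely, the slices of a Milne-like spacetime are umbilic, so $\Sigma=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
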